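\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\kbar}{{\overline k}}

\title{Zero-cycles and symmetric powers of quadric fibrations over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C25, 14E08, 14D06, 11E81}

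\begin{document}

\begin{abstract}
Let $X$ be a fibration in quadrics of any positive dimension over a curve. We prove that every zero-cycle of degree above an explicit bound on a smooth projective model of $X$ is rationally equivalent to an effective one. This settles Colliot-Th\'el\`ene's boundedness problem for these varieties. We also prove that, up to projective space factors, the large symmetric powers of $X$ are birationally periodic, with period the index of $X$. Over the projective line we obtain a sharp threshold for both statements. As a consequence, every symmetric power of a smooth intersection of two quadrics $Z$ with a rational point is birational to the product of $Z$ and a projective space.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective geometrically connected curve of genus $\gamma$ over a field $k$. The Riemann--Roch theorem has two consequences whose statements make sense in every dimension. First, each zero-cycle of degree at least $\gamma$ is rationally equivalent to an effective one. Second, the symmetric powers of $C$ fall into finitely many stable birational classes.

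Colliot-Th\'el\`ene asked how far the first property extends to varieties of higher dimension. He proved that on a geometrically rational surface in characteristic zero, all zero-cycles of large degree are rationally equivalent to effective ones \cite{CT20}; the case of conic bundles goes back to his work with Coray \cite{CTC}. Voisin then showed that such boundedness fails for some Fano varieties of higher dimension \cite{Voisin-unbounded}. Rational connectedness is therefore not enough, and the problem has to be decided class by class.

In this paper we establish both properties for quadric fibrations over curves, with no restriction on the dimension, the genus of the base, or the singular fibers. Assume that $k$ has characteristic $\neq2$. Let $X\subset\PP(E)$ be a flat fibration in $d$-dimensional quadrics over $C$, with $d\geq1$ and smooth generic fiber, defined by a quadratic form on $E$ with values in a line bundle $N$. Write $\delta$ for the degree of its discriminant. The index $\ind(\cdot)$ of a variety is the greatest common divisor of the degrees of the closed points of its smooth locus.

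\begin{thm}\label{thm:effective}
Assume $k$ is perfect, and let $Y$ be a smooth projective variety birational to $X$. Every zero-cycle on $Y$ of degree
\[
n\geq\max\Bigl\{0,\ \frac{\delta}{2}+(d+2)\bigl(\gamma+\ind(C)-1\bigr)+2\gamma-1\Bigr\}
\]
is rationally equivalent to an effective zero-cycle.
\end{thm}

\begin{thm}\label{thm:periodic}
Assume $k$ is infinite. There is an integer $n_0$ such that, whenever $a\geq b\geq n_0$ and $a\equiv\pm b\pmod{\ind(X)}$, there is a birational equivalence over $k$
\[
\Sym^aX\sim\Sym^bX\times\PP^{(d+1)(a-b)}.
\]
In particular, the symmetric powers of $X$ fall into finitely many stable birational classes.
\end{thm}

Over the projective line, a single integer $g$ plays the role of the genus in both statements.

\begin{thm}\label{thm:line}
Let $C=\PP^1$, and set
\[
(g,e)=\begin{cases}
\bigl(\frac{\delta}{2}-1,\ 2\bigr)&\text{if $\deg N$ is even},\\[2pt]
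\bigl(\frac{\delta-d}{2}-1,\ 1\bigr)&\text{if $\deg N$ is odd}.
\end{cases}
\]
The following hold for all $n\geq\max\{g,0\}$.
\begin{enumerate}
\item If $k$ is perfect, every zero-cycle of degree $n$ on a smooth projective variety birational to $X$ is rationally equivalent to an effective one.
\item If $k$ is infinite, then $\Sym^{n+e}X\sim\Sym^nX\times\PP^{e(d+1)}$.
\end{enumerate}
For all $d\geq1$ and $g\geq1$, there is a smooth $X$ over $\RR$ for which both conclusions fail at $n=g-1$.
\end{thm}

Intersections of two quadrics with a rational point have $g=1$, so in this respect they behave like elliptic curves.

\begin{cor}\label{cor:two-quadrics}
Assume $k$ is infinite and perfect. Let $Z\subset\PP^m$, $m\geq4$, be a smooth complete intersection of two quadrics with a rational point. Then
\[
\Sym^nZ\sim Z\times\PP^{(n-1)(m-2)}\qquad\text{for all }n\geq1,
\]
and every zero-cycle of degree one on $Z$ is rationally equivalent to a rational point.
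\end{cor}

There is a similar statement involving the Fano schemes of $Z$ (Corollary~\ref{cor:fano}). We also determine the stable birational types of the symmetric powers of a single quadric (Corollary~\ref{cor:quadric}).

Both main theorems come from one construction: pass a section of $\PP(E)\to C$ through a zero-cycle on $X$, and take the residual intersection with $X$. If the cycle has large degree $n$, the residual cycle can be made to have degree about $\frac{d}{d+2}n$. This is less than $n$ for every $d$, and iterating gives effectivity. For periodicity we show that, in a suitable linear system of sections, a general cycle of degree $a$ lies on exactly one section, and that its residual cycle is again general.

The descent is of the kind used in Springer's theorem and, for $d=1$, in \cite{CTC}. The passage from zero-cycles on $X$ to divisors on $C$ follows Colliot-Th\'el\`ene and Skorobogatov \cite{CTS}. Salberger proved an effectivity theorem for Severi--Brauer fibrations of prime index over curves; see the introduction of \cite{Wittenberg}. Comparing symmetric powers through zero loci of sections of a vector bundle is a method used by Koll\'ar for Severi--Brauer varieties \cite{Kollar} and by Voisin for del Pezzo surfaces \cite{Voisin-rank2}. Our residual construction is of this type, for the bundle $\pi^*E/\OO(-1)$ on $X$. For geometrically rational surfaces, the finiteness of the set of stable birational types of symmetric powers is, to our knowledge, also due to Colliot-Th\'el\`ene.

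\subsection{Outline}
Section~\ref{sec:prelim} collects facts about models of quadric fibrations and their zero-cycles. In Section~\ref{sec:descent} we carry out the descent for divisors on $C$. In Section~\ref{sec:residual} we construct the birational maps between symmetric powers. Section~\ref{sec:proofs} contains the proofs of the main theorems and their corollaries, and Section~\ref{sec:sharp} treats sharpness.

\subsection*{Notation}
Throughout, $k$ has characteristic $\neq2$, $K=k(C)$, and $\sim$ denotes birational equivalence over $k$. The bundle $\PP(E)$ parametrizes lines in $E$. We write $\kappa(p)$ for the residue field of a point $p$, and $\mu(F)=\deg F/\operatorname{rank}F$ for the slope of a vector bundle. A class in $\CH_0$ is \emph{effective} if it contains an effective zero-cycle, possibly zero.

\section{Preliminaries}\label{sec:prelim}

\subsection{Models of quadric fibrations}

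Let $E$ be a vector bundle of rank $c=d+2\geq3$ on $C$. Let $q\colon\Sym^2E\to N$ be a quadratic form that is generically nondegenerate and is nonzero on every fiber. It defines a flat morphism $\pi\colon X\to C$, and $X$ is geometrically integral. We put
\[
\nu=\deg N,\qquad\text{so that}\qquad\delta=c\nu-2\deg E.
\]
Let $V$ be the generic fiber of $E$. A \emph{model} of $X$ is another triple $(E',N',q')$ of this kind whose generic fiber defines the same quadric over $K$. All models are birational to $X$. For instance, twisting by a line bundle $M$ gives a model $(E\otimes M,N\otimes M^2,q)$ with the same $\delta$.

The index of a smooth variety does not change on passing to a dense open subset \cite[Proposition 6.8]{GLL}. By Springer's theorem, the group $\ind(X)\ZZ$ is therefore generated by the following integers, where $p$ runs over the closed points of $C$ with smooth fiber: $\deg p$ if $X_p$ has a $\kappa(p)$-point, and $2\deg p$ otherwise.

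\begin{lem}\label{lem:models}
The following hold.
\begin{enumerate}
\item Let $x$ be a $\kappa(p)$-point of a smooth fiber $X_p$. Let $E_x\subset E$ be the sheaf of sections whose value at $p$ lies in the line $x$. Then $(E_x,N(-p),q)$ is a model of $X$.
\item Every multiple of $\ind(X)$ equals $\deg N'$ for some model $(E',N',q')$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $t$ be a uniformizer at $p$, and let $B$ be the bilinear form of $q$. Choose a local basis $e_1,\dots,e_c$ of $E$ such that $e_1(p)$ spans $x$ and $B(e_1,e_2)$ is a unit. Then $E_x$ has the basis $e_1,te_2,\dots,te_c$. On this basis $B$ is divisible by $t$, and $B(e_1,te_2)/t$ is a unit.

For (2), apply (1) at finitely many distinct points and then twist. By the description of the index above, this produces every degree in $\nu+\ind(X)\ZZ$. It remains to see that $\ind(X)$ divides $\nu$. By weak approximation, there is an anisotropic $v\in V$ such that the rational section $q(v)$ generates $N$ at every point of the discriminant. The divisor of $q(v)$ has degree $\nu$ and is supported at points with smooth fiber. If $p$ has odd multiplicity in it, then the line spanned by $v$ specializes to a $\kappa(p)$-point of $X_p$. Hence $\nu\in\ind(X)\ZZ$.
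\end{proof}

\subsection{Zero-cycles}

We first record that the choice of a smooth projective model does not matter.

\begin{lem}\label{lem:birational}
A birational map $Y\dashrightarrow Y'$ of smooth projective varieties induces an isomorphism $\CH_0(Y)\cong\CH_0(Y')$ that preserves degrees and effective classes.
\end{lem}

\begin{proof}
The closure $\Gamma$ of the graph induces a degree-preserving isomorphism \cite[Example 16.1.11]{Fulton}. Let $y\in Y$ be a closed point. To show that $\Gamma_*[y]$ is effective, we may extend scalars to $\kappa(y)$ and assume that $y$ is rational. Since $Y$ is smooth, $y$ lifts to a $k[[t]]$-point whose generic point lies in the locus where the map is an isomorphism. Its image in $Y'(k((t)))$ specializes to a rational point $y'$. Specialization commutes with correspondences \cite[\S20.3]{Fulton}, so $\Gamma_*[y]=[y']$.
\end{proof}

\begin{lem}\label{lem:resolution}
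Assume $k$ is perfect. After replacing $X$ by a model with the same $N$ and no larger $\delta$, there is a birational morphism $Y\to X$ from a smooth projective variety with the following properties. It is an isomorphism along the smooth fibers of $\pi$, and for every closed point $p\in C$, the group $\CH_0(Y_p)$ is generated by the class of one closed point.
\end{lem}

\begin{proof}
Diagonalize $q$ over the local ring at a point $p$ of the discriminant, with uniformizer $t$. Dividing the basis vectors by powers of $t$ enlarges $E$, and we can arrange that
\[
q=q_1(x)+t\,q_2(y)
\]
with $q_1,q_2$ unimodular. The rank $r$ of $q_1$ is positive by flatness.

Suppose that $X_p$ is still singular. Its vertex is the projective space $\Pi=\{t=0,\ x=0\}$. Along $X_p$, the variety $X$ is regular away from the smooth, possibly empty, quadric $Z_p=\Pi\cap\{q_2=0\}$. Near $Z_p$, the functions $x_1,\dots,x_r$, $t$ and $w=q_2(y)$ are part of a regular system of parameters on $\PP(E)$. The equation $q_1(x)+tw$ of $X$ is a nondegenerate quadratic form in these functions. So the blow-up $Y$ of $X$ along all the $Z_p$ is regular, hence smooth. Its exceptional divisor over $Z_p$ is a bundle of smooth quadrics of dimension $r$. The strict transform $\Pi'$ of $\Pi$ is isomorphic to $\Pi$, and meets each of these quadrics in the point $(x:t:w)=(0:0:1)$.

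Fix a $\kappa(p)$-point $o\in\Pi\setminus Z_p$. We show that over any finite extension of $\kappa(p)$, every rational point $u$ of $Y_p$ is rationally equivalent to $o$. If $u$ is not on the exceptional divisor, the line through $u$ and $o$ lies in $X_p$, and it lifts to $Y_p$. Otherwise $u$ lies on a smooth quadric of positive dimension that also contains a rational point of $\Pi'$. These two points are rationally equivalent on that quadric, and $\Pi'$ is a projective space containing $o$. Pushing forward, we conclude that $[o]$ generates $\CH_0(Y_p)$.

For a smooth isotropic fiber the assertion is clear. For a smooth anisotropic fiber, $\CH_0$ is generated by a point of degree two by a theorem of Swan and Karpenko \cite[Corollary 71.4]{EKM}.
\end{proof}

Let $G\subset K^\times$ be the subgroup generated by the ratios $q(v)/q(w)$, for anisotropic vectors $v,w\in V$. It contains all squares.

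\begin{lem}\label{lem:criterion}
Let $Y$ be as in Lemma~\ref{lem:resolution}, and write $\pi$ also for $Y\to C$. Let $z$ be a zero-cycle on $Y$. If $\pi_*z+\dv f\geq0$ for some $f\in G$, then the class of $z$ is effective.
\end{lem}

\begin{proof}
Let $v,w$ be independent anisotropic vectors. The line through them meets the generic fiber $X_K$ in $\Spec R$, where $R=K[s]/(q(v+sw))$. The norm of $s\in R^\times$ is $q(v)/q(w)$, and the norm of $\varphi\in K^\times$ is $\varphi^2$. So every $f\in G$ is a product of norms from residue fields of closed points of $X_K$.

The closures of these points are curves in $Y$ that are finite over $C$. Hence $\dv f=\pi_*z_0$ for a zero-cycle $z_0$ that is rationally equivalent to zero. The part of $z+z_0$ in each fiber $Y_p$ has nonnegative degree, so its class is effective by Lemma~\ref{lem:resolution}.
\end{proof}

\section{Descent for divisors on the base}\label{sec:descent}

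Call a divisor on $C$ \emph{admissible} if $X_p$ has a $\kappa(p)$-point for every $p$ at which the divisor has odd multiplicity. Write $D\approx D'$ if $D-D'\in2\Div(C)+\dv(G)$. Put $\beta=\gamma+\ind(C)-1$.

\begin{prop}\label{prop:descent}
Assume that the generic fiber of $X$ is anisotropic. For every admissible divisor $D$, there is an effective divisor $P\approx D$ with
\[
\deg P\leq\frac\delta2+c\beta.
\]
If $C=\PP^1$, we can take $\deg P\leq g+1$, with $g$ as in Theorem~\ref{thm:line}.
\end{prop}

\begin{proof}
Fix a nonzero $w\in V$, and let $T$ be the divisor of the rational section $q(w)$ of $N$. Let $P$ be a reduced effective admissible divisor of degree $m$. We construct another such divisor $P'$, of degree $m'$, satisfying
\begin{equation}\label{eq:step}
P'\approx P+T,\qquad m'\leq\frac\delta c+2\beta+\Bigl(1-\frac2c\Bigr)m.
\end{equation}

For each $p\in P$ choose a $\kappa(p)$-point $x_p\in X_p$. Let $F\subset E$ be the sheaf of sections whose value at each $p\in P$ lies in $x_p$. Then $\deg F=\deg E-(c-1)m$. Choose a line bundle $M$ whose degree is the largest multiple of $\ind(C)$ that is strictly less than $\mu(F)+1-\gamma$. Then
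\[
\deg M\geq\mu(F)-\beta\qquad\text{and}\qquad\chi(F\otimes M^{-1})>0.
\]
So there is a nonzero map $M\to F$.

By anisotropy, $q$ restricts to a nonzero section of $N\otimes M^{-2}$. This section vanishes along $P$, so its divisor is $P+P_1$ with $P_1\geq0$. If $v\in V$ spans the image of $M$, then $P+P_1$ is congruent to $\dv q(v)$ modulo $2\Div(C)$. Hence $P+P_1\approx T$. Moreover $P+P_1$ is admissible: at a point of odd multiplicity, the line spanned by $v$ specializes to an isotropic line.

Let $P'$ be the sum of the points that have odd multiplicity in $P_1$. It is admissible, we have $P'\approx P+T$, and
\[
m'\leq\nu-2\deg M-m\leq\nu-\frac2c\bigl(\deg E-(c-1)m\bigr)+2\beta-m.
\]
Since $\delta=c\nu-2\deg E$, this proves \eqref{eq:step}.

With $m_*=\delta/2+c\beta$, the inequality in \eqref{eq:step} reads
\[
m'-m_*\leq\Bigl(1-\frac2c\Bigr)(m-m_*).
\]
Thus $m'<m$ if $m>m_*$, and $m'\leq m_*$ if $m\leq m_*$. Start from the sum of the points of odd multiplicity in $D$, and repeat the construction a large even number of times. As $2T\approx0$, this proves the first assertion.

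Now let $C=\PP^1$, so that $\beta=0$. If $\nu$ is even, then $m_*=g+1$ and we are done. If $\nu$ is odd, then $g=(\delta-c)/2$, and \eqref{eq:step} gives
\[
m'\equiv m+1\pmod 2,\qquad m'\leq m+1-\frac2c(m-g).
\]
If $m>g$, these force $m'\leq m-1$. If $m\leq g$, the inequality gives $m'\leq g+1$. So after sufficiently many steps the degree stays at most $g+1$, and we again stop after an even number of steps.
\end{proof}

\section{Residual intersections}\label{sec:residual}

In this section we prove the following comparison of symmetric powers.

\begin{prop}\label{prop:link}
Assume $k$ is infinite. Let $a>b\geq0$ be integers with $a+b=\deg N$. Suppose that there is a line bundle $A$ of degree $a+\gamma$ on $C_\kbar$ such that
\begin{equation}\label{eq:hyp}
h^1(C_\kbar,E\otimes A^{-1})\leq a-1.
\end{equation}
Then $\Sym^aX\sim\Sym^bX\times\PP^{(d+1)(a-b)}$.
\end{prop}

We keep these hypotheses for the whole section, and put $H=H^0(C,E)$ and $h=\dim H$.

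\subsection{Sections through general points}

Let $X_j\subset X^j$ be the open set of tuples $z=(x_1,\dots,x_j)$ whose images $p_i=\pi(x_i)$ are distinct. It is geometrically integral. For a geometric point $z$ of $X_j$, let $E_z\subset E$ be the sheaf of sections whose value at $p_i$ lies in $x_i$ for all $i$.

\begin{lem}\label{lem:vanishing}
For $0\leq j\leq a-1$, the set
\[
X_j^\circ=\{z\in X_j\mid H^1(E_z(-p))=0\text{ for all geometric points $p$ of $C$}\}
\]
is open and dense. For $z\in X_j^\circ$, the bundle $E_z$ is globally generated.
\end{lem}

\begin{proof}
Openness follows from semicontinuity and the properness of $C$. Global generation follows from the vanishing. Forgetting a point enlarges $E_z$ by a torsion sheaf, so it suffices to show that $X_{a-1}^\circ$ is nonempty. We work over $\kbar$.

Let $z\in X_{a-1}$ and $D=\sum p_i$. The bundle $E^z=E_z(D)$ is obtained from $E$ by allowing a simple pole at each $p_i$ in the direction $x_i$. By Serre duality,
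\[
H^1(E^z\otimes A^{-1})^\vee=\{\varphi\in\Hom(E,A\otimes\omega_C)\mid\varphi(x_i)=0\text{ for all }i\}.
\]
A smooth quadric spans its ambient space, so a nonzero $\varphi$ does not vanish on all of $X$. Choose the $x_i$ general, one at a time. Each choice lowers the dimension of this space by one, until it is zero. By \eqref{eq:hyp}, we obtain $H^1(E^z\otimes A^{-1})=0$.

For any point $p$, the line bundle $A(-D-p)$ has degree $\gamma$, so it has a nonzero section. This gives an injection
\[
E^z\otimes A^{-1}\longrightarrow E^z(-D-p)=E_z(-p)
\]
with torsion cokernel. Hence $H^1(E_z(-p))=0$.
\end{proof}

Let $U\subset\PP(H)$ be the open set of $[v]$ such that $q(v)\in H^0(N)$ is nonzero and has $a+b$ distinct geometric zeros. Such a $v$ vanishes nowhere, since a zero of $v$ is a multiple zero of $q(v)$.

\begin{lem}\label{lem:transverse}
The set $U$ is nonempty.
\end{lem}

\begin{proof}
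We work over $\kbar$. By Lemma~\ref{lem:vanishing}, $E$ is globally generated. If $a=1$, then $\deg N=1$, and any $v$ with $q(v)\neq0$ will do.

Let $a\geq2$, and set $\Sigma=\{(v,p)\in H\times C\mid q(v)(p)=0\}$. This is the preimage of the irreducible cone $\{q=0\}$ under the surjection of vector bundles $H\times C\to E$. So $\Sigma$ is irreducible of dimension $h$. Let $\Sigma'\subset\Sigma$ be the closed subset where $q(v)$ vanishes to order at least two at $p$.

For a general $x\in X$, with image $p$, the bundle $E_x$ is globally generated. By Lemma~\ref{lem:models}(1), it has a section $v$ for which $q(v)$ has a simple zero at $p$. Thus $\Sigma'\neq\Sigma$. It follows that $\dim\Sigma'<h$, so $\Sigma'$ does not dominate $H$.
\end{proof}

\subsection{The incidence varieties}

For $0\leq j\leq a$, let $I_j\to U$ be the finite \'etale cover that parametrizes $[v]\in U$ together with $j$ distinct ordered zeros $p_1,\dots,p_j$ of $q(v)$. Setting $x_i=[v(p_i)]$ gives an identification
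\begin{equation}\label{eq:incidence}
I_j=\{(z,[v])\in X_j\times U\mid v\in H^0(E_z)\}.
\end{equation}
Let $X_j^*\subset X_j$ be the open set where $H^1(E_z)=0$. Over $X_j^*$, the spaces $H^0(E_z)$ form a subbundle
\[
\HH_j\subset H\otimes\OO_{X_j^*}\qquad\text{of rank }h-(d+1)j.
\]
By \eqref{eq:incidence}, the part of $I_j$ lying over $X_j^*$ is an open subscheme of $\PP(\HH_j)$.

The next lemma ensures that the residual cycle of a general cycle is again general.

\begin{lem}\label{lem:irreducible}
For $0\leq j\leq a$, the variety $I_j$ is geometrically irreducible, and its part over $X_j^*$ is nonempty. In particular, $I_j$ dominates $X_j$.
\end{lem}

\begin{proof}
We work over $\kbar$ and use induction on $j$. For $j=0$ we have $I_0=U$, and the claim follows from Lemmas~\ref{lem:vanishing} and~\ref{lem:transverse}.

Assume the claim for some $j\leq a-1$. The map $I_{j+1}\to I_j$ is finite, \'etale and surjective. So every irreducible component of $I_{j+1}$ dominates $I_j$, and hence dominates $X_j$. Every component therefore contains a point whose tuple $z'=(z,x_{j+1})$ has $z\in X_j^\circ$. The sheaf $E_{z'}$ contains $E_z(-p_{j+1})$ with torsion quotient, so $z'\in X_{j+1}^*$.

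Thus the part of $I_{j+1}$ over $X_{j+1}^*$ is dense in $I_{j+1}$. It is a nonempty open subscheme of $\PP(\HH_{j+1})$, which is irreducible and dominates $X_{j+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:link}]
The symmetric group $S_j$ acts freely on $X_j^*$, and $B_j=X_j^*/S_j$ is a dense open subset of $\Sym^jX$. The bundle $\HH_j$ descends to a subbundle of $H\otimes\OO_{B_j}$, for which we keep the same name.

Passing from a set of zeros of $q(v)$ to its complement gives an isomorphism over $U$
\[
I_a/S_a\cong I_b/S_b.
\]
By Lemma~\ref{lem:irreducible}, this variety is geometrically irreducible. It has a dense open subset $I$ that is open both in $\PP(\HH_a)\to B_a$ and in $\PP(\HH_b)\to B_b$. We write the points of $I$ as triples $([v],z,z')$ with $z\in B_a$ and $z'\in B_b$.

This already shows that the two symmetric powers are stably birational. To obtain a birational map, we cut down the linear system. Let $r+1\geq1$ be the rank of $\HH_a$. Then $\HH_b$ has rank $r+1+(d+1)(a-b)$, and $\dim I=r+(d+1)a$. Let $\Gr$ be the Grassmannian of subspaces $W\subset H$ of codimension $r$, and set
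\[
\Theta=\{([v],z,z',W)\in I\times\Gr\mid v\in W,\ \ W+\HH_a(z)=H=W+\HH_b(z')\}.
\]
Both $\HH_a(z)$ and $\HH_b(z')$ contain $v$ and have dim\-en\-sion at least $r+1$. So a general $W$ containing $v$ satisfies both transversality conditions, and
\[
\dim\Theta=\dim I+\dim\Gr-r=\dim\Gr+(d+1)a.
\]

Consider a fiber $\Theta_W$ of $\Theta\to\Gr$. Over the locus in $B_a$ where $W$ is transverse to $\HH_a$, the intersection $\HH_a\cap W$ is a line bundle. Hence $\Theta_W$ is an open subscheme of $B_a$, and has dimension at most $(d+1)a$. It follows that $\Theta\to\Gr$ is dominant. Since $k$ is infinite, there is $W\in\Gr(k)$ with $\Theta_W\neq\emptyset$.

This $\Theta_W$ is a dense open subscheme of $B_a$. In the same way it is an open subscheme of $\PP(\HH_b\cap W)$, the projectivization of a vector bundle of rank $1+(d+1)(a-b)$ on a dense open subset of $B_b$. This proves the proposition.
\end{proof}

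\section{Proofs of the main theorems and corollaries}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:effective} and~\ref{thm:line}(1)]
By Lemma~\ref{lem:birational}, we may take $X$ and $Y$ as in Lemma~\ref{lem:resolution}. This does not increase either bound. Let $z$ be a zero-cycle on $Y$ of degree $n$ in the stated range, and put $D=\pi_*z$. By Lemma~\ref{lem:criterion}, it suffices to find $f\in G$ with $D+\dv f\geq0$.

If the generic fiber is isotropic, then $q$ is universal and $G=K^\times$. Our bounds imply $n\geq\gamma$, so $f$ exists by Riemann--Roch.

Assume the generic fiber is anisotropic. The divisor $D$ is admissible: singular fibers have rational points on their vertices, and Springer's theorem applies to the smooth fibers. Proposition~\ref{prop:descent} gives an effective divisor $P$, a divisor $R$, and $f_1\in G$ such that
\[
D+\dv f_1=P+2R.
\]
In both theorems, the bounds on $n$ and on $\deg P$ give
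\[
2\deg R=n-\deg P\geq2\gamma-1.
\]
So $\deg R\geq\gamma$, and there is $\varphi\in K^\times$ with $R+\dv\varphi\geq0$. Take $f=f_1\varphi^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Write $\iota=\ind(X)$. Call a pair $a\geq b$ \emph{linked} if $\Sym^aX\sim\Sym^bX\times\PP^{(d+1)(a-b)}$. We first claim that $(a,b)$ is linked whenever
\begin{equation}\label{eq:close}
a+b\in\iota\ZZ,\qquad0\leq a-b<2\iota,\qquad b\gg0.
\end{equation}
We may assume $a>b$. Fix a closed point $p_0\in C$ with smooth fiber, and let $s=\deg p_0$. Then $2s\in\iota\ZZ$. By Lemma~\ref{lem:models}(2), there are finitely many models of $X$ whose values of $\nu$ represent all classes in $\iota\ZZ/2s\ZZ$.

Given $(a,b)$, choose one of these models $(E,N,q)$ and a power $M$ of $\OO(p_0)$ such that $\nu+2\deg M=a+b$. Let $A_0$ be a line bundle on $C_\kbar$ of degree $(\nu+a-b)/2+\gamma$, chosen to depend only on this degree. Then $A=M\otimes A_0$ has degree $a+\gamma$, and
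\[
h^1(E\otimes M\otimes A^{-1})=h^1(E\otimes A_0^{-1}).
\]
Only finitely many pairs $(E,A_0)$ occur, so the right side is bounded. For large $b$, Proposition~\ref{prop:link} therefore applies to the model $(E\otimes M,N\otimes M^2,q)$. This proves the claim.

For large $n$, choose $b$ with $n-\iota<b\leq n$ and $n+b\in\iota\ZZ$. Both $(n,b)$ and $(n+\iota,b)$ satisfy \eqref{eq:close}, so $(n+\iota,n)$ is linked. This proves the theorem when $a\equiv b\pmod\iota$. When $a\equiv-b\pmod\iota$, use that case to reduce to $0\leq a-b<\iota$, and apply the claim once more.
\end{proof}

\begin{rem}
The period is as small as possible when $k$ is perfect and infinite. Suppose that $\Sym^{n+j}X$ and $\Sym^nX$ are stably birational for all large $n$. Let $Y$ be a smooth projective model, and choose a reduced effective zero-cycle on $Y$ of large degree $n$. It is a smooth rational point of $\Sym^nY$. By the Lang--Nishimura lemma, $\Sym^{n+j}Y$ also has a rational point, so $\ind(X)$ divides $j$.
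\end{rem}

For a geometrically integral quasi-projective variety $T$ of positive dimension, Galois descent for vector spaces gives
\begin{equation}\label{eq:noname}
\Sym^n(T\times\PP^1)\sim\Sym^nT\times\PP^n.
\end{equation}
In particular, the symmetric powers of a rational variety are rational.

\begin{proof}[Proof of Theorem~\ref{thm:line}(2)]
If the generic fiber is isotropic, then $X$ is rational and the result follows from \eqref{eq:noname}. Assume it is anisotropic, and put $a=n+e$ and $b=n$. Since $a+b\equiv\nu\pmod2$, we can twist so that $\nu=a+b$.

Take $A=\OO(a)$. A section $v$ of $E(-a)$ has $q(v)\in H^0(\OO(-e))=0$, so $v=0$ by anisotropy. Therefore
\[
h^1(E(-a))=c(a-1)-\deg E=\frac\delta2+c\Bigl(\frac e2-1\Bigr)=g+e-1\leq a-1.
\]
Now apply Proposition~\ref{prop:link}.
\end{proof}

\subsection{Consequences for quadrics and intersections of two quadrics}

\begin{cor}\label{cor:quadric}
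Let $Q$ be a smooth quadric of positive dimension over an infinite field. Then $\Sym^nQ$ is stably rational if $n$ is even, and stably birational to $Q$ if $n$ is odd.
\end{cor}

\begin{proof}
The fibration $Q\times\PP^1\to\PP^1$ has $\nu=\delta=0$. Apply Theorem~\ref{thm:line}(2) and \eqref{eq:noname}.
\end{proof}

Let $Z\subset\PP^m$ be a smooth complete intersection of two quadrics. Its pencil is an $\OO(1)$-valued quadratic form on $\OO_{\PP^1}^{m+1}$. The singular members have corank one, and their vertices do not lie on $Z$ \cite[Proposition 2.1]{Reid}.

Suppose that $Z$ contains an $r$-plane $\PP(\Lambda)$ defined over $k$, with $m\geq2r+4$. Since $\PP(\Lambda)$ avoids the vertices, pairing with $\Lambda$ gives a surjection $\OO^{m+1}\to\OO(1)^{r+1}$. Let $\Lambda^\perp$ be its kernel. The induced form on $E=\Lambda^\perp/\Lambda$ defines a flat quadric fibration $\mathcal Q^{(r)}\to\PP^1$, the hyperbolic reduction of the pencil. Its invariants are
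\begin{equation}\label{eq:reduction}
c=m-2r-1,\quad\deg E=-(r+1),\quad\nu=1,\quad\delta=m+1,\quad(g,e)=(r+1,1).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:two-quadrics}]
Projection from a rational point gives $Z\sim\mathcal Q^{(0)}$ \cite[Theorem 3.2]{CTSSD}. By \eqref{eq:reduction}, Theorem~\ref{thm:line} applies with $g=e=1$. An effective zero-cycle of degree one is a rational point.
\end{proof}

\begin{cor}\label{cor:fano}
Assume $k$ is infinite, and let $F_r(Z)$ be the Fano scheme of $r$-planes on $Z$. In the situation above,
\[
\Sym^n\mathcal Q^{(r)}\sim F_r(Z)\times\PP^{(n-r-1)(m-2r-2)}\qquad\text{for all }n\geq r+1.
\]
\end{cor}

\begin{proof}
The case $n=r+1$ is a theorem of Ji and Suzuki \cite[Theorem 1.3]{JS}. The other cases follow from it by \eqref{eq:reduction} and Theorem~\ref{thm:line}(2).
\end{proof}

\section{Sharpness and remaining cases}\label{sec:sharp}

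The following example completes the proof of Theorem~\ref{thm:line}.

\begin{exmp}
Let $s\geq2$, and let $F$ be a real binary form of degree $2s$ with distinct real roots. Consider the smooth fibration over $\PP^1_\RR$
\[
X=\{x_1^2+\dots+x_{d+1}^2+Fy^2=0\}\subset\PP(\OO^{d+1}\oplus\OO(-s)).
\]
It has $\nu=0$, $\delta=2s$ and $g=s-1$. The real locus has $s$ connected components, one over each arc on which $F\leq0$.

To a zero-cycle attach its \emph{parity vector} in $(\ZZ/2)^s$, which counts its real points on each component, with multiplicity, modulo two. This vector is invariant under rational equivalence, because a rational function on a real curve changes sign an even number of times along each real circle. Take one real point on each component and subtract one nonreal closed point. The result has degree $s-2=g-1$ and parity vector $(1,\dots,1)$. An effective cycle with that parity vector has degree at least $s$. So conclusion (1) of Theorem~\ref{thm:line} fails for $n=g-1$.

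For conclusion (2), let $\lambda_n$ be the number of connected components of the real locus of a smooth projective model of $\Sym^nX$. This is a stable birational invariant. We claim that $\lambda_n$ is the number of vectors in $(\ZZ/2)^s$ whose weight is at most $n$ and is congruent to $n$ modulo two.

The parity vector is locally constant on $(\Sym^nX)(\RR)$, and each of these vectors occurs on an open set of reduced cycles. Using a model that maps to $\Sym^nX$, we obtain the lower bound for $\lambda_n$.

For the upper bound, use a smooth compactification of the variety of length $n$ subschemes of $X$ that are geometrically reduced except for at most one double point. The components of $X(\RR)$, and the space $X(\mathbb C)\setminus X(\RR)$, are connected manifolds of dimension at least two. So the reduced cycles with a given number of points on each real component form a connected set. Two real points on the same component can be moved, through a double point, into a conjugate pair. Hence all reduced cycles with the same parity vector lie in one connected component. Reduced cycles are dense in the real locus of the compactification, so the claim follows.

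Thus $\lambda_{s-2}=2^{s-1}-1$ and $\lambda_s=2^{s-1}$. The varieties $\Sym^{g-1}X$ and $\Sym^{g+1}X$ are therefore not even stably birational.
\end{exmp}

We do not claim that the bound in Theorem~\ref{thm:effective} is optimal when $C\neq\PP^1$. The proof of Corollary~\ref{cor:two-quadrics} uses the rational point to produce a quadric fibration, and we do not know whether zero-cycles of large degree are effective on every smooth intersection of two quadrics without one.

\begin{thebibliography}{CTSSD}

\bibitem[CT]{CT20}
J.-L. Colliot-Th\'el\`ene, \emph{Z\'ero-cycles sur les surfaces de del Pezzo (Variations sur un th\`eme de Daniel Coray)}, Enseign. Math. \textbf{66} (2020), 447--487; arXiv:2005.06876.

\bibitem[CTC]{CTC}
J.-L. Colliot-Th\'el\`ene and D. Coray, \emph{L'\'equivalence rationnelle sur les points ferm\'es des surfaces rationnelles fibr\'ees en coniques}, Compositio Math. \textbf{39} (1979), 301--332.

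\bibitem[CTSSD]{CTSSD}
J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, and P. Swinnerton-Dyer, \emph{Intersections of two quadrics and Ch\^atelet surfaces. I}, J. Reine Angew. Math. \textbf{373} (1987), 37--107.

\bibitem[CTS]{CTS}
J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{Groupe de Chow des z\'ero-cycles sur les fibr\'es en quadriques}, $K$-Theory \textbf{7} (1993), 477--500.

\bibitem[EKM]{EKM}
R. Elman, N. Karpenko, and A. Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ., vol. 56, 2008.

\bibitem[Ful]{Fulton}
W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GLL]{GLL}
O. Gabber, Q. Liu, and D. Lorenzini, \emph{The index of an algebraic variety}, Invent. Math. \textbf{192} (2013), 567--626.

\bibitem[JS]{JS}
L. Ji and F. Suzuki, \emph{Arithmetic and birational properties of linear spaces on intersections of two quadrics}, preprint, 2024.

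\bibitem[Kol]{Kollar}
J. Koll\'ar, \emph{Symmetric powers of Severi--Brauer varieties}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{27} (2018), 849--862.

\bibitem[Rei]{Reid}
M. Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.

\bibitem[Voi1]{Voisin-rank2}
C. Voisin, \emph{Rank $2$ vector bundles and degrees of points of del Pezzo surfaces}, preprint.

\bibitem[Voi2]{Voisin-unbounded}
C. Voisin, \emph{Unboundedness of zero-cycles on higher dimensional Fano manifolds}, preprint.

\bibitem[Wit]{Wittenberg}
O. Wittenberg, \emph{Z\'ero-cycles sur les fibrations au-dessus d'une courbe de genre quelconque}, Duke Math. J. \textbf{161} (2012), 2113--2166; arXiv:1010.1883.

\end{thebibliography}

\end{document}
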